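\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\FX}{F\langle X\rangle}

\title{A short proof of the canonical filtration theorem\\ for relatively free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A finitely generated algebra with a polynomial identity need not be Noetherian, and yet in many respects it behaves like a commutative algebra. For relatively free algebras Procesi \cite{P} has explained this by a structure theorem in two parts.\smallskip

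{\em A relatively free PI algebra in finitely many variables has a finite filtration by $T$--ideals, defined through Kemer polynomials, whose factors are finitely generated modules over rings of matrix invariants. Each factor is supported on a union of varieties of semisimple representations, which record the semisimple parts of certain finite dimensional algebras.}\smallskip

These are Theorems 3.1, 3.8 and 3.13 of \cite{P}. We give a short proof of them, see Theorems \ref{main}, \ref{filtration} and \ref{support}.\medskip

Throughout, $F$ is a field of characteristic 0. Algebras are associative and are not required to have a 1, except for commutative rings of scalars. We denote by $\FX$ the free algebra without 1 in countably many variables, and by $\Phi=F\langle y_1,\ldots,y_m\rangle$ the subalgebra generated by $m$ of them. The $T$--ideal of identities of an algebra $A$ is $\Id(A)\subset\FX$. For a $T$--ideal $\Delta$ we write $\Delta(A)$ for the ideal of its values in $A$, so $\Delta(\Phi)=\Delta\cap\Phi$. Recall that $T$--ideals are generated by multilinear polynomials. A {\em relatively free algebra} is a quotient $R=\Phi/\Gamma(\Phi)$ with $\Gamma\ne0$ a $T$--ideal, and one may always take $\Gamma=\Id(R)$.

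\begin{definition}
A proper $T$--ideal is {\em admissible} if it contains all the identities of some finite dimensional algebra.
\end{definition}

We work with admissible $T$--ideals. This is no restriction, by the following standard consequence of the Razmyslov--Kemer--Braun theorem on the nilpotency of the radical and of Lewin's theorem, see \cite[Theorem 3.1]{ABK}.

\begin{theorem}\label{start}
If $R\neq0$ is a finitely generated PI algebra, then $\Id(R)$ is admissible.
\end{theorem}

This is the point from which Kemer's theory starts. Its end point is the representability theorem, by which $\Id(R)$ is {\em equal} to the ideal of identities of a finite dimensional algebra. The proof in \cite{P} invokes representability at every step of the filtration, together with a decomposition into fundamental algebras and Shirshov's height theorem. It then uses the theorem of Ziplies and Vaccarino to show that the module structure is independent of the choices made.

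We use none of these results. Apart from Theorem \ref{start} we need only Wedderburn's principal theorem, the Nagata--Higman theorem, the generators of matrix invariants and some commutative algebra. Representability comes out as Corollary \ref{kemer}.

The idea is to expand a polynomial around generic elements of a semisimple algebra. This is set up in \S\ref{tools}. In \S\ref{approx} we show that a polynomial which vanishes to high order at all semisimple algebras of dimension $<t$ has, at those of dimension $t$, the same leading term as a combination of values of highly alternating polynomials (Proposition \ref{key}). The proof is one application of primary decomposition. The filtration follows in \S\ref{filt}, and the supports are read off in \S\ref{supp}.\medskip

Several ingredients are old. Formula \eqref{trace} goes back to Razmyslov \cite{R}. Lemma \ref{insert} is a joint form of the two lemmas of Kemer \cite{K}. Free products with a semisimple algebra, and the quotient of a trace algebra by an ideal of alternating polynomials, also come from Kemer's theory, see \cite{ABK,AGPR,P,S}. The proof of Lemma \ref{finite} follows \cite{P76}, and passing to Artinian quotients is a standard device in embedding problems. What is new, as far as we know, is Proposition \ref{key} and its use. It replaces the reduction to fundamental algebras, the Phoenix property and the construction of a representable algebra by formal traces, which are the main steps of \cite{ABK}. The different proof of representability in \cite{BRV} starts from the solution of the Specht problem. A direct combinatorial proof of Corollary \ref{same}, for a larger class of algebras, is due to Aljadeff and Karasik \cite{AK}.

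\section{Alternating polynomials and generic elements}\label{tools}

{\em In this section we compare two properties of a polynomial: being alternating in many sets of variables, and vanishing to high order at semisimple algebras.}\smallskip

By a {\em semisimple algebra} we always mean a split one, $S=S_1\oplus\cdots\oplus S_q$ with $S_i=M_{n_i}(F)$ and $q\geq0$. Up to isomorphism there are finitely many in each dimension. The trace $\tr$ on $S$, or on a scalar extension of $S$, is the trace of left multiplication.

\subsection{The Kemer index}

A polynomial is of {\em type} $(t,s,\mu)$ if it is multilinear and alternating in each of $\mu+s$ disjoint sets of variables: $\mu$ {\em small layers} of $t$ variables and $s$ {\em big layers} of $t+1$ variables. It may involve other variables as well.

For a $T$--ideal $\Delta$, let $\Delta_{t,s,\mu}$ be the $T$--ideal generated by the polynomials of type $(t,s,\mu)$ which lie in $\Delta$. It decreases as $\mu$ grows. Since multiplication by a new variable preserves the type, $\Delta_{t,s,\mu}(A)$ is spanned by the values of these polynomials. For $\Delta=\FX$ we write $P_{t,s,\mu}$. We always take $\mu\geq1$, and we order pairs $(t,s)$ lexicographically.

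\begin{definition}
The {\em Kemer index} of an admissible $T$--ideal $\Gamma$ is the largest pair $(t,s)$ such that $P_{t,s,\mu}\not\subset\Gamma$ for all $\mu$. The polynomials of type $(t,s,\mu)$ outside $\Gamma$, for $\mu$ large, are its {\em Kemer polynomials}. For an algebra $A$ these notions refer to $\Id(A)$.
\end{definition}

The largest pair exists. Indeed $t\leq\dim A$ if $\Gamma\supset\Id(A)$, and for the largest $t$ the number $s$ is bounded, because a polynomial of type $(t,s,\mu)$ is also of type $(t+1,0,s)$.

\begin{lemma}\label{layers}
Let $E$ be an algebra over a commutative $F$--algebra $\Lambda$, and $J$ an ideal with $E/J=\Lambda\otimes S$. Set $J^0=E$, and let $f$ be of type $(t,s,\mu)$.
\begin{enumerate}
\item The values of $f$ in $E$ lie in $J^s$ if $\dim S\leq t$, and in $J^\mu$ if $\dim S<t$.
\item Let $\dim S=t$ and $J^{s+1}=0$, and let $x_1,\ldots,x_t$ be a small layer. For $w\in E$, with class $\bar w$ modulo $J$, we have identically on $E$
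\begin{equation}\label{trace}
\tr(\bar w)\,f(x_1,\ldots,x_t,\ldots)=\sum_{k=1}^t f(x_1,\ldots,wx_k,\ldots,x_t,\ldots).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
As a module $E=(\Lambda\otimes S)\oplus J$, and we expand the arguments in the layers accordingly. In a non--zero term, each layer with more than $\dim S$ variables has an argument in $J$. This proves 1. In case 2 the big layers supply $s$ factors from $J$, so $f$ depends on $x_1,\ldots,x_t$ only modulo $J$. It thus factors through $\bigwedge^t_\Lambda(\Lambda\otimes S)$, on which the derivation induced by a linear operator is multiplication by its trace.
\end{proof}

\subsection{Orders of vanishing}

Let $U_S=S\star F\langle z_1,z_2,\ldots\rangle$ be the free product, graded by the degree in the $z_j$. Its elements are polynomials with coefficients from $S$, and can be evaluated in any algebra containing $S$. The ideals $\Delta(U_S)$ are stable under endomorphisms, hence homogeneous in each $z_j$.

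Let $\OO_S$ be the ring of polynomial functions on $S^m$, and let $\xi_1,\ldots,\xi_m\in\OO_S\otimes S$ be the generic elements, that is the projections $S^m\to S$. Set $\U_S=\OO_S\otimes U_S$ and let $\Z_S$ be its ideal generated by the $z_j$. Note that $\Delta(\U_S)=\OO_S\otimes\Delta(U_S)$. To $h\in\Phi$ we associate its Taylor expansion
$$h_S:=h(\xi_1+z_1,\ldots,\xi_m+z_m)\in\U_S.$$

\begin{definition}
For a $T$--ideal $\Delta$ set
$$I_{t,n}(\Delta):=\{h\in\Phi\mid h_S\in\Delta(\U_S)+\Z_S^n\ \text{ whenever }\dim S\leq t\},\qquad I_{t,n}:=I_{t,n}(0).$$
\end{definition}

These ideals decrease as $t$ and $n$ grow, and $I_{t,0}=I_{-1,n}=\Phi$. It is enough to test the $S$ of dimension exactly $t$, since every smaller one is a quotient of one of them. Lemma \ref{layers} gives
\begin{equation}\label{vanish}
P_{t,s,\mu}(\Phi)\subset I_{t,s}\cap I_{t-1,\mu}.
\end{equation}

\begin{lemma}\label{special}
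Let $E=\Lambda S+J$ be an algebra over a commutative $F$--algebra $\Lambda$, where $S$ is a semisimple $F$--subalgebra of dimension $\leq t$ and $J$ is an ideal with $J^n=0$. Then the values in $E$ of any $h\in I_{t,n}(\Delta)$ lie in $\Delta(E)$.

In particular $I_{t,n}$ vanishes on every finite dimensional algebra $E$, over an algebraically closed field $L\supset F$, with $\dim_LE/\rad E\leq t$ and $(\rad E)^n=0$.
\end{lemma}

\begin{proof}
Every $m$--tuple in $E$ is the image of $(\xi_i+z_i)_i$ under a homomorphism $\U_S\to E$ which maps $\Z_S$ into $J$. For the last statement, Wedderburn's principal theorem gives $E=(L\otimes S)\oplus\rad E$.
\end{proof}

\subsection{Producing layers}

We now go in the direction opposite to \eqref{vanish}. Call $u\in U_S$ {\em full} if, for every $i=1,\ldots,q$, it lies in the ideal generated by $S_i$, which is the kernel of $U_S\to U_{S/S_i}$.

\begin{lemma}\label{insert}
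Let $A$ be an algebra containing $S$, with $\dim S=t$. Let $u(z_1,\ldots,z_s)\in\Delta(U_S)$ be multilinear and full. Assume that $u$ vanishes on $A$ whenever one of its arguments lies in $S$. Then all values of $u$ in $A$ lie in $\Delta_{t,s,\mu}(A)$, for every $\mu$.
\end{lemma}

\begin{proof}
Let $e_i$ be the unit of $S_i$. Adjoin a 1 to all algebras and set $e_0=1-e_1-\cdots-e_q$ and $S_0=Fe_0$. Then $u$ is the sum of the elements
$$e_\gamma\, u(e_{\alpha_1}z_1e_{\beta_1},\ldots,e_{\alpha_s}z_se_{\beta_s}),\qquad 0\leq\gamma,\alpha_j,\beta_j\leq q,$$
and each of them satisfies the hypotheses. So we may assume that $u\neq0$ is equal to one of them.

Number the variables so that some terms of $u$ contain them in the order $z_1,\ldots,z_s$. This forces $\alpha_1=\gamma$ and $\alpha_{j+1}=\beta_j$, and the sum of these terms is a non--zero element of
$$S_\gamma z_1S_{\beta_1}\cdots z_sS_{\beta_s}\cong S_\gamma\otimes S_{\beta_1}\otimes\cdots\otimes S_{\beta_s}.$$
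Every $i\in\{1,\ldots,q\}$ occurs among $\gamma,\beta_1,\ldots,\beta_s$, since otherwise this sum would survive in $U_{S/S_i}$. For $i\neq\gamma$ the first occurrence gives an index $j(i)$ with
$$\alpha_{j(i)}\neq i=\beta_{j(i)}.$$

Take $\mu+s$ sets of new variables $X_\nu=\{x_{\nu,\varepsilon}\}$, each indexed by the $t$ matrix units $\varepsilon$ of $S$. For $\varepsilon=e_{kl}\in S_i$ put $\theta_\varepsilon(x)=\sum_re_{rk}\,x\,e_{lr}$, using matrix units of $S_i$. Thus $\theta_\varepsilon(\varepsilon)=e_i$, while $\theta_\varepsilon$ kills all the other matrix units of $S$. Set, in any fixed order,
$$\Pi_i=\prod_{\nu=1}^{\mu+s}\ \prod_{\varepsilon\in S_i}\theta_\varepsilon(x_{\nu,\varepsilon}),\qquad i=1,\ldots,q.$$
In $u$ replace $z_{j(i)}$ by $z_{j(i)}\Pi_i$ for each $i\neq\gamma$, and multiply on the left by $\Pi_\gamma$ if $\gamma\neq0$. Then alternate in each of the sets
$$X_1\cup\{z_1\},\ \ldots,\ X_s\cup\{z_s\},\ X_{s+1},\ \ldots,\ X_{s+\mu},$$
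and call the result $u^*$. Now $u$ comes from a polynomial of $\Delta$, multilinear in the $z_j$, by substituting matrix units for its other variables. Hence $u^*$ comes in the same way from a polynomial of $\Delta$ of type $(t,s,\mu)$.

Evaluate $u^*$ at $z_j=v_j\in A$ and $x_{\nu,\varepsilon}=\varepsilon$. Consider a term of the alternation which moves some $z_j$, so that its place is taken by a matrix unit $\varepsilon$. If $j=j(i)$, the term vanishes because $e_{\alpha_j}\varepsilon\,\Pi_i=e_{\alpha_j}\varepsilon\,e_i\Pi_i=0$. For any other $j$ it vanishes because an argument of $u$ lies in $S$. A term which fixes the $z_j$ but moves some $x_{\nu,\varepsilon}$ is killed by a factor $\theta_\varepsilon$. Only the identity permutation is left, and it gives $u(v_1,\ldots,v_s)$.
\end{proof}

\begin{corollary}\label{leading}
$I_{t,s}\cap I_{t-1,s+1}\cap I_{t,s+1}(\Delta)\subset I_{t,s+1}(\Delta_{t,s,\mu})$ for every $\mu$.
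\end{corollary}

\begin{proof}
Take $h$ in the left hand side, $S$ of dimension $t$ and $a\in S^m$. Then $h(a+z)$ has no terms of degree $<s$. We must show that its part $u_a(z)$ of degree $s$ lies in $\Delta_{t,s,\mu}(U_S)$. We know that $u_a\in\Delta(U_S)$, and $u_a$ is full since $h\in I_{t-1,s+1}$.

For $b\in S^m$, compare the coefficients of $\lambda^s$ in
$$h\bigl(a+\lambda(b+z)\bigr)=h\bigl((a+\lambda b)+\lambda z\bigr).$$
We get $u_a(b+z)=u_a(z)$. So the derivative of $u_a$ with respect to any $z_i$, in any direction belonging to $S$, is zero. This property passes to the multihomogeneous components of $u_a$, and implies that their complete linearizations vanish when one argument lies in $S$. These linearizations are full and lie in $\Delta(U_S)$, and $u_a$ is a linear combination of their values. Apply Lemma \ref{insert} with $A=U_S$.
\end{proof}

\subsection{The trace algebra}\label{traces}

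Let $\T=\T_t$ be the ring of conjugation invariants of $m$ matrices of size $t$, with $\T_0=F$. It is a finitely generated graded algebra, generated by the traces $\tr(w)$, $w\in\Phi$, see \cite{P76}. When $\dim S=t$, the left regular representation of $S$ gives a homomorphism $\T\to\OO_S$. Its kernel is a prime ideal, which we denote by $\p_S$.

Fix $t$ and $s$ and consider the homomorphism
$$\psi:\Phi\longrightarrow\bigoplus_{\dim S=t}\U_S/\Z_S^{s+1},\qquad h\mapsto(h_S)_S,$$
whose kernel is $I_{t,s+1}$. The target is a $\T$--algebra, graded by the total degree in $\OO_S$ and in the $z_j$. Let $B=\T\psi(\Phi)$, a graded subalgebra, and let $Q$ be the image of $B$ in $\bigoplus_S\OO_S\otimes S$. The kernel of $B\to Q$ has zero $(s+1)$--st power. By the Cayley--Hamilton theorem
\begin{equation}\label{CH}
x^{t+1}+c_1(x)x^t+\cdots+c_t(x)x=0\quad\text{in }Q,\qquad x\in\Phi,
\end{equation}
where the $c_i(x)$ are polynomials without constant term in the $\tr(x^j)$. The same holds after any extension of $F$.

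\begin{lemma}\label{finite}
$B$ is a finitely generated $\T$--module. For every $T$--ideal $\Delta$, the space $\psi(\Delta_{t,s,\mu}(\Phi))$ is a $\T$--submodule and an ideal of $B$.
\end{lemma}

\begin{proof}
Let $\T_+$ be the ideal of elements of positive degree. Then $B/\T_+B$ is a quotient of $\Phi$, and by \eqref{CH} it satisfies $x^{(t+1)(s+1)}=0$. By the Nagata--Higman theorem \cite{DF}, a nil algebra of bounded index is nilpotent in characteristic 0. So $B/\T_+B$ is finite dimensional, and the graded Nakayama lemma gives the first claim.

If $f\in\Delta$ is of type $(t,s,\mu)$ and $w$ is a new variable, the right hand side of \eqref{trace} is again in $\Delta$ and of the same type. So the ideal $\psi(\Delta_{t,s,\mu}(\Phi))$ of $\psi(\Phi)$ is stable under the generators of $\T$.
\end{proof}

\begin{lemma}\label{local}
Let $\Lambda$ be a commutative $\T$--algebra which is local and finite dimensional over an algebraically closed field $L\supset F$. Let $E$ be a quotient of the $\Lambda$--algebra $\Lambda\otimes_\T B$. Then either $\dim_LE/\rad E<t$, or $E=\Lambda S+J$ with $S$ semisimple of dimension $t$ and $J$ an ideal with $J^{s+1}=0$.
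\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\Lambda$, and $J$ the ideal of $E$ generated by the kernel of $B\to Q$. Then $J^{s+1}=0$ and $J+\mathfrak mE$ is nilpotent. We have surjections
$$L\otimes_F\Phi\to L\otimes_\T Q\to\bar E:=E/(J+\mathfrak mE)\to E/\rad E.$$
Through $\T\to\Lambda/\mathfrak m=L$, the expression $\tr(xy)$ defines an $L$--valued bilinear form on $L\otimes_F\Phi$. Its kernel is an ideal. If $x$ lies in this kernel then all powers of $x^2$ have trace 0, so $x$ is nilpotent in $\bar E$ by \eqref{CH}. The kernel therefore maps to 0 in $E/\rad E$, and the form has rank at least $\dim_LE/\rad E$.

Suppose that $\dim_LE/\rad E\geq t$. Then there are $b_1,\ldots,b_t,b'_1,\ldots,b'_t\in\Phi$ such that $\det(\tr(b_ib'_j))$ is non--zero in $L$. For $b_0\in\Phi$ consider the determinant with rows
$$\bigl(b_i,\ \tr(b_ib'_1),\ \ldots,\ \tr(b_ib'_t)\bigr),\qquad i=0,\ldots,t.$$
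It vanishes in $Q$, since in each $\OO_S\otimes S$ it is an alternating multilinear function of $t+1$ elements. Expanding along the first column, we see that $b_1,\ldots,b_t$ span $\bar E$. Hence $\bar E=E/\rad E$ has dimension $t$. Wedderburn's principal theorem gives $E=LS+J+\mathfrak mE$, and as $\mathfrak m$ is nilpotent, $E=\Lambda S+J$.
\end{proof}

\section{The canonical filtration}

\subsection{An approximation property}\label{approx}

{\em Corollary \ref{leading} describes the leading term of a polynomial at each point separately. We show that a single element of $\Delta_{t,s,\mu}(\Phi)$ serves at all points, if the polynomial vanishes to high enough order in smaller dimension.}

\begin{proposition}\label{key}
Given a $T$--ideal $\Delta$ and $t,s,\mu$, we have for all large $n$
$$I_{t,s}\cap I_{t-1,n}\cap I_{t,s+1}(\Delta)\ \subset\ \Delta_{t,s,\mu}(\Phi)+I_{t,s+1}.$$
\end{proposition}

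\begin{proof}
By Lemma \ref{finite}, $C:=B/\psi(\Delta_{t,s,\mu}(\Phi))$ is a $\T$--algebra and a finitely generated module. Since $\ker\psi=I_{t,s+1}$, we have to show that the left hand side maps to 0 in $C$.

By primary decomposition \cite[Chapter 3]{E}, for some $k$ the module $C$ embeds in $\bigoplus_\p C_\p/\p^kC_\p$, where $\p$ runs over its finitely many associated primes. The Artinian local ring $\T_\p/\p^k\T_\p$ contains a field $\kappa\supset F$ which maps onto its residue field \cite[Chapter 7]{E}. Let $L$ be the algebraic closure of $\kappa$ and $\Lambda=L\otimes_\kappa\T_\p/\p^k\T_\p$. In this way $C$ embeds in a direct sum of finitely many algebras $E=\Lambda\otimes_\T C$, each as in Lemma \ref{local}. Take $n>s$ such that $(\rad E)^n=0$ for all of them.

Let $h$ belong to the left hand side. We claim that $h$ is an identity of each $E$. If $\dim_LE/\rad E<t$, this follows from $h\in I_{t-1,n}$ and Lemma \ref{special}. Otherwise $E=\Lambda S+J$ with $\dim S=t$ and $J^{s+1}=0$. By Corollary \ref{leading} and Lemma \ref{special}, the values of $h$ then lie in $\Delta_{t,s,\mu}(E)$. This ideal is zero, because $E$ is spanned over $\Lambda$ by a homomorphic image of $\Phi/\Delta_{t,s,\mu}(\Phi)$.
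\end{proof}

Fix an admissible $T$--ideal $\Gamma$, and say that a pair $(t,s)$ {\em bounds} $\Gamma$ if
$$I_{t,s+1}\cap I_{t-1,n}\subset\Gamma\quad\text{for large }n.$$
Such pairs exist: apply Lemma \ref{special} to $\bar F\otimes A$, where $A$ is finite dimensional with $\Id(A)\subset\Gamma$. Since the ideals $I_{t,n}$ decrease, every pair larger than a bounding pair also bounds $\Gamma$.

\begin{lemma}\label{step}
Assume that $(t,s)$ bounds $\Gamma$, and that $\Delta$ is a $T$--ideal with $\Delta_{t,s,\mu}\subset\Gamma$ for large $\mu$. Then $I_{t,s}\cap I_{t-1,n}\cap I_{t,s+1}(\Delta)\subset\Gamma$ for large $n$.
\end{lemma}

\begin{proof}
Fix a large $\mu$, and then $n\geq\mu$ as in Proposition \ref{key}. An element $h$ of the intersection is $g+r$, with $g\in\Delta_{t,s,\mu}(\Phi)\subset\Gamma$ and $r\in I_{t,s+1}$. Both $h$ and, by \eqref{vanish}, $g$ lie in $I_{t-1,\mu}$. Hence $r\in I_{t,s+1}\cap I_{t-1,\mu}\subset\Gamma$.
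\end{proof}

We use this lemma twice, with $\Delta=\FX$ and with $\Delta=\Gamma$.

\begin{corollary}\label{inject}
If $(t,s)$ is the Kemer index of $\Gamma$, then $P_{t,s,\mu}(\Phi)\cap I_{t,s+1}(\Gamma)\subset\Gamma$ for large $\mu$.
\end{corollary}

\begin{proof}
Let $(t',s')$ be the least pair which bounds $\Gamma$, and suppose that $(t',s')>(t,s)$. Then $P_{t',s',\mu}\subset\Gamma$ for large $\mu$, so Lemma \ref{step} with $\Delta=\FX$ gives $I_{t',s'}\cap I_{t'-1,n}\subset\Gamma$ for some $n$. If $s'>0$, this says that $(t',s'-1)$ bounds $\Gamma$. If $s'=0$, then $t'>0$ and $I_{t'-1,n}\subset\Gamma$, so $(t'-1,n)$ bounds $\Gamma$. Both cases contradict minimality.

Thus $(t,s)$ bounds $\Gamma$. Now apply Lemma \ref{step} with $\Delta=\Gamma$, and \eqref{vanish}.
\end{proof}

\subsection{The filtration and rationality}\label{filt}

\begin{theorem}\label{main}
Let $\Gamma$ be admissible, of Kemer index $(t,s)$, and let $R=\Phi/\Gamma(\Phi)$. For $\mu$ large, the ideal $K=P_{t,s,\mu}(R)$ spanned by the values of Kemer polynomials has the following properties.
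\begin{enumerate}
\item There is a relatively free quotient $\bar R$ of $R$, contained in a graded $\T_t$--algebra $\T_t\bar R$ which is a finitely generated module, such that $K$ maps isomorphically onto an ideal and $\T_t$--submodule of $\T_t\bar R$.
\item In particular $K$ is a finitely generated graded $\T_t$--module. The element $\tr(w)$ acts by the right hand side of \eqref{trace}, so the module structure involves no choices.
\item The annihilator of $K$ is an intersection of primes $\p_S$ with $\dim S=t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bar R$ and $\T_t\bar R$ be the images of $\Phi$ and of $B$ in
\begin{equation}\label{target}
\bigoplus_{\dim S=t}\U_S/\bigl(\Gamma(\U_S)+\Z_S^{s+1}\bigr).
\end{equation}
Then $\bar R=\Phi/I_{t,s+1}(\Gamma)$ is a quotient of $R$, and $K$ injects into it by Corollary \ref{inject}. Lemma \ref{finite} and Formula \eqref{trace} give 1 and 2, except for the fact that $\bar R$ is relatively free.

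For this, divide $U_S$ by $\Gamma(U_S)$ and by the elements of degree $>s$, and let $D_S$ be the subalgebra generated by the images of $S,z_1,\ldots,z_m$. The algebra $D=\bigoplus_{\dim S=t}D_S$ is finite dimensional and satisfies $\Gamma$. We have
\begin{equation}\label{D}
I_{t,s+1}(\Gamma)=\Id(D)\cap\Phi,
\end{equation}
one inclusion by Lemma \ref{special} and the other by evaluating at the tuples $a+z$, $a\in S^m$.

Finally, the summand of \eqref{target} indexed by $S$ is free over the domain $\OO_S$, so each of its non--zero elements has annihilator $\p_S$ in $\T_t$. The annihilator of $K$ is thus the intersection of the $\p_S$ over the summands in which $K$ has non--zero image.
\end{proof}

\begin{theorem}\label{filtration}
Let $R$ be a relatively free PI algebra in $m$ variables. There is a finite filtration by $T$--ideals $0=K_0\subset K_1\subset\cdots\subset K_\ell=R$ such that, setting $R_i=R/K_i$ for $i<\ell$, the following hold.
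\begin{enumerate}
\item $K_{i+1}/K_i$ is the ideal of $R_i$ generated by the values of its Kemer polynomials with suitably many small layers.
\item The Kemer indices $(t_i,s_i)$ of the $R_i$ strictly decrease.
\item $R_i$ has a quotient $\bar R_i$ contained in an algebra $\T_{t_i}\bar R_i$ which is a finitely generated $\T_{t_i}$--module, and $K_{i+1}/K_i$ maps isomorphically onto an ideal of this algebra.
\item $K_{i+1}/K_i$ is a finitely generated graded module over the finitely generated commutative algebra $\T_{t_i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
As long as $R_i\neq0$, the $T$--ideal $\Id(R_i)\supset\Id(R)$ is admissible by Theorem \ref{start}. Let $K_{i+1}/K_i=P_{t_i,s_i,\mu_i}(R_i)$, with $\mu_i$ large enough for Theorem \ref{main}. Since $\Id(R_{i+1})$ contains both $\Id(R_i)$ and $P_{t_i,s_i,\mu_i}$, either $R_{i+1}=0$ or its Kemer index is smaller. The lexicographic order is a well ordering, so the process ends.
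\end{proof}

As in \cite{P}, the Hilbert--Serre theorem applied to the factors gives the result of Belov \cite{B}: the Hilbert series of $R$ has the form $p(\lambda)/\prod_j(1-\lambda^{d_j})$ with $p\in\mathbb Z[\lambda]$. We also recover the theorem on which the original proof was based.

\begin{corollary}[Kemer]\label{kemer}
A finitely generated PI algebra has the same identities as some finite dimensional algebra.
\end{corollary}

\begin{proof}
An algebra with $m$ generators has the same identities as its relatively free algebra $R$ in $m$ variables. Let $D_i$ be the algebra of \eqref{D} for $R_i$; it satisfies the identities of $R$. Conversely, let $h\in R$ be a value of an identity of $\bigoplus_iD_i$. Then $h$ maps to 0 in every $\bar R_i$, so $h\in K_{i+1}$ implies $h\in K_i$. Hence $h=0$.
\end{proof}

\subsection{Representation varieties}\label{supp}

{\em It remains to identify the primes in Theorem \ref{main}. From now on $F$ is algebraically closed.}

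\subsubsection{The varieties $W_S$}

The variety with coordinate ring $\T_t$ parametrizes the semisimple representations of $\Phi$ of dimension $t$. Let $S=\bigoplus_iM_{n_i}(F)$ have dimension $t$. A point of $S^m$ is a list of representations $N_i$ of dimensions $n_i$, and the corresponding action on $S$ is $\bigoplus_in_iN_i$. So $\p_S$ is the ideal of functions vanishing on these direct sums. The irreducible variety $W_S$ which it defines is the one called $W_{n_1,\ldots,n_q}$ in \cite{P}.

\begin{lemma}\label{distinct}
Let $m\geq2$ and $\dim S=\dim S'=t$. If $\p_{S'}\subset\p_S$, then $S\cong S'$.
\end{lemma}

\begin{proof}
Since $S$ is generated by two elements, there are $b_1,\ldots,b_t\in\Phi$ with $d=\det(\tr(b_ib_j))\notin\p_S$. Let $b_i^*$ be the combinations of the $b_j$, with coefficients in $\T_t[1/d]$, such that $\tr(b_i^*b_j)=\delta_{ij}$. Put $\omega=\sum_{i,j}b_ib_jb_i^*b_j^*$.

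At a point of $S^m$ where $d\neq0$, the $b_i$ and the $b_i^*$ are dual bases of $S$. The tensor $\sum_ib_i\otimes b_i^*$ is the same for all pairs of dual bases, so we may compute with the matrix units $e_{kl}\in S_i$ and their duals $e_{lk}/n_i$. We find $\omega=\sum_in_i^{-2}e_i$. Thus $\tr(\omega^k)\in\T_t[1/d]$ is congruent modulo $\p_S$ to the constant $\sum_in_i^{2-2k}$. The same computation applies to $S'$. Hence these sums agree for $S$ and $S'$ for all $k\geq1$, and they determine the $n_i$ up to order.
\end{proof}

In particular one of these varieties is never properly contained in another, a possibility which is left open in \cite{P}.

\subsubsection{Fundamental algebras and the support}

Let $A=S\oplus J\ne0$ be finite dimensional with radical $J$. Put $t_A=\dim S$, and define $s_A$ by $J^{s_A}\neq0=J^{s_A+1}$. For $i=1,\ldots,q$ let $A_i=\bigoplus_{j\neq i}S_j\oplus J$. Let $A_0$ be the quotient of $U_S$ by $\Id(A)(U_S)$ and by the elements of degree $\geq s_A$. Following \cite{P}, $A$ is {\em fundamental} if some polynomial is an identity of $A_0,\ldots,A_q$ but not of $A$.

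\begin{lemma}[Kemer]\label{fund}
A fundamental algebra $A$ has Kemer index $(t_A,s_A)$.
\end{lemma}

\begin{proof}
By Lemma \ref{layers} the index is at most $(t_A,s_A)$. Take a multilinear $f$ as in the definition, and a non--zero value of $f$ at some matrix units and $k\leq s_A$ elements of $J$. Replacing the latter by $z_1,\ldots,z_k$ we get an element $u\in U_S$. Since $f$ vanishes on $A_1,\ldots,A_q$, each $S_i$ contains one of the matrix units, so $u$ is full.

If we substitute in $f$ fewer than $s_A$ of the $z_j$, and elements of $S$ elsewhere, the result is zero in $A_0$. By homogeneity it lies in $\Id(A)(U_S)$, so it vanishes on $A$. Hence $k=s_A$, and $u$ vanishes on $A$ when an argument lies in $S$. Lemma \ref{insert} with $\Delta=\FX$ now gives $P_{t_A,s_A,\mu}(A)\neq0$ for all $\mu$.
\end{proof}

\begin{theorem}\label{support}
Let $R$ be a relatively free algebra in $m$ variables, of Kemer index $(t,s)$. Let $A=\bigoplus_jA^{(j)}$ be a finite direct sum of fundamental algebras with $\Id(A)=\Id(R)$, and let $S^{(j)}$ be the semisimple part of $A^{(j)}$. For $\mu$ large and $K=P_{t,s,\mu}(R)$, the image of $\T_t$ in $\operatorname{End}(K)$ is the coordinate ring of
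$$\bigcup W_{S^{(j)}},\quad\text{the union over the summands $A^{(j)}$ of Kemer index }(t,s).$$
\end{theorem}

\begin{proof}
The pair $(t,s)$ is the largest of the indices of the summands. Call {\em leading} the summands which attain it. For $\mu$ large, $P_{t,s,\mu}$ vanishes on all the others.

Let $\OO_j$ be the ring of polynomial functions on $(A^{(j)})^m$. Evaluation at generic elements embeds $K$ in the direct sum of the $\OO_j\otimes A^{(j)}$ over the leading summands. By Lemma \ref{fund}, Formula \eqref{trace} holds in each of these algebras. So the embedding is $\T_t$--linear, where $\T_t$ acts through $\OO_{S^{(j)}}\subset\OO_j$. As $\OO_j$ is a domain, the annihilator of $K$ is the intersection of the $\p_{S^{(j)}}$ over the summands on which $K$ does not vanish.

Let $S$ be the semisimple part of a leading summand $A^{(j)}$. We must find a leading summand with semisimple part $S$ on which $K$ does not vanish. Work for a moment in $M\geq\max(2,\dim A)$ variables. Then $A^{(j)}$ is generated by $M$ elements, so the Kemer ideal contains an element $h$ which does not vanish on $A^{(j)}$. By Lemma \ref{distinct} there is an invariant $\tau\notin\p_S$ which lies in $\p_{S'}$ for all $S'\not\cong S$ of dimension $t$. Then $\tau h$ is represented by a polynomial of $P_{t,s,\mu}$ which is not an identity of $A$, but vanishes on every summand other than the leading ones with semisimple part $S$. Since $\Id(A)=\Id(R)$, this polynomial has a non--zero value in $R$, and that value is the required element of $K$.
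\end{proof}

\begin{remark}
One may also start from $A$ and take $\Gamma=\Id(A)$, $R=\Phi/\Gamma(\Phi)$. Then $\Id(R)=\Id(A)$ as soon as $m\geq\dim A$. For every $m$, the first part of the proof shows that the support of $K$ is the union of the $W_{S^{(j)}}$ over the summands on which $K$ does not vanish. For small $m$ a leading summand can be missed. For instance the unital Grassmann algebra on $2k$ generators is fundamental of index $(1,2k)$, and \eqref{vanish} shows that $K=0$ when $m<2k$.
\end{remark}

\begin{corollary}\label{same}
For a finite direct sum of fundamental algebras, the identities determine the set of isomorphism classes of the semisimple parts of the summands of maximal Kemer index. In particular, fundamental algebras with the same identities have isomorphic semisimple parts.
\end{corollary}

\begin{proof}
Take $m$ and $\mu$ large. The module $K$ depends only on the identities. By Theorem \ref{support} and Lemma \ref{distinct}, the irreducible components of its support are exactly the varieties $W_S$ of these semisimple parts, and $W_S$ determines $S$.
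\end{proof}

\end{document}
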